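# Forgetting Is Either Free or Intractable: A Dichotomy for the Value of Recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal play is easy with perfect recall and NP-hard in general without it, yet some ways of forgetting are harmless. We determine exactly which, for all information structures given by an influence diagram with one payoff node. Every such diagram falls into one of two cases. In the first, its decisions can be ordered so that the *value of recall (VoR)* is 1 in every game on the diagram, and optimal strategies are computable in polynomial time. In the second, VoR is unbounded under every order, and approximating the optimal utility within any constant factor above $1-1/e$ is NP-hard, already for games on that one fixed diagram. The constant is best possible, and a polynomial-time graph algorithm tells the cases apart. Along the way we obtain a complete graphical criterion for lossless forgetting, which covers forgotten actions as well as forgotten observations. The same criterion determines whether recall can hurt once other players are added.

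## 1 Introduction

Perfect recall is the assumption that lets us solve a sequential decision problem by backward induction. It is also frequently dropped. Abstractions of large games discard old information to save space (Waugh et al., 2009), and a team whose members cannot communicate behaves like a single forgetful player (Celli and Gatti, 2018).

Forgetting can be costly in two ways. The player may lose utility, which Berker et al. (2025) measure by the *value of recall*: the ratio between the optimal utilities with and without perfect recall. The player may also lose tractability, since optimal play becomes NP-hard (Koller and Megiddo, 1992).

Neither loss is inevitable. In a Markov decision process one can forget everything but the current state, and a player who forgets an action can sometimes recompute it. Control theory, game theory and AI have each identified benign structures, including partial nestedness (Ho and Chu, 1972), A-loss recall (Kaneko and Kline, 1995) and solubility (Lauritzen and Nilsson, 2001). These are sufficient conditions, and they leave open what happens elsewhere.

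This paper asks: *which patterns of forgetting cost utility, and which cost tractability?* We show that the two questions have the same answer. Unless P = NP, an information structure can be solved efficiently if and only if, for some order of its decisions, perfect recall would never have been of any use.

### 1.1 One edge can decide

Consider a player who sees a signal $Z$ and chooses $X_1$. Chance then draws $W$ from a distribution that depends on $X_1$. The player, now seeing only $W$, chooses $X_2$ and receives $u(W,X_1,X_2)$.

The player has forgotten $X_1$, which enters the payoff. Still, nothing is lost. The signal $Z$ is irrelevant, so $X_1$ can be taken to be constant, and a constant need not be remembered.

Now let the distribution of $W$ depend on $Z$ as well. The second decision still sees every chance variable in the payoff. But $X_1$ should now respond to $Z$, and the player can no longer reconstruct it. Our results show that this one edge makes VoR unbounded and optimal play NP-hard.

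Proving such a statement for *every* structure runs into an obstacle. Many other decisions may stand between a forgotten variable and the payoff. A reduction cannot program them, because they are optimized too. They may misreport what they see, or pass on the very information that was supposed to be forgotten.

### 1.2 Overview of our results

We first identify a graphical pattern, the *forgotten chain* (Definition 3), and prove that it characterizes the value of recall. For a given order of the decisions, VoR equals 1 if there is no forgotten chain and is unbounded otherwise (Theorem 1).

Our main result is the dichotomy (Theorem 2). If some order has no forgotten chain, optimal play takes polynomial time. Otherwise it is NP-hard to approximate within any constant above $1-1/e$, and this constant cannot be improved (Proposition 2). Since hardness holds for each diagram individually, this also classifies every class of diagrams (Corollary 1).

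The main tool is a relay lemma (Lemma 1). It uses secret sharing and tamper-evident codes to turn intermediate decisions into messengers who can neither read nor alter what they carry, at only polynomial cost. With it, we show that every diagram on the hard side embeds one of two elementary problems, *signaling* or *coordination* (Propositions 3 and 4).

Finally, we address a question of Berker et al. (2025) about when recall is harmful. An information structure admits a multi-player game in which recall lowers the player's best equilibrium utility exactly when it has a forgotten chain. In that case recall can hurt all players at once (Corollary 2).

## 2 Preliminaries

### 2.1 Diagrams and games

We describe information structures by limited-memory influence diagrams (Lauritzen and Nilsson, 2001).

**Definition 1.** A *diagram* $G$ is a finite directed acyclic graph consisting of *chance nodes*, *decisions*, and one childless *payoff node* $Y$. A decision $X$ *observes* its parents $\mathrm{Pa}(X)$. A *game* $\Gamma$ on $G$ specifies:

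1. a nonempty finite domain, possibly a singleton, for each node other than $Y$;
2. for each chance node, a table giving its distribution conditional on its parents;
3. a nonnegative utility $u$, which is a function of the values of $\mathrm{Pa}(Y)$.

All tables are explicit and rational. A *strategy* assigns to each decision a function from the values of its parents to its own domain. We write $\mathrm{opt}(\Gamma)$ for the largest expected utility. Randomized strategies are mixtures of these, so they do no better. Throughout, a node counts as its own ancestor.

### 2.2 Timings and the value of recall

A *timing* $\tau=(X_1,\dots,X_m)$ orders the decisions so that none is an ancestor of an earlier one. Let
$$O_t=\bigcup_{s\le t}\big(\{X_s\}\cup \mathrm{Pa}(X_s)\big).$$

Extending $\tau$ to a topological order of $G$ turns $\Gamma$ into a single-player extensive-form game without absentmindedness. It has one infoset for each decision and each value of that decision's parents. For fixed $G$, the game tree has size polynomial in the tables.

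The coarsest perfect recall refinement of this game, in the sense of Berker et al. (2025), lets $X_t$ observe all of $O_t\setminus\{X_t\}$. We denote it by $\mathrm{pr}_\tau(\Gamma)$.

**Definition 2.** The *value of recall* of $G$ under $\tau$ is
$$\mathrm{VoR}(G,\tau)=\sup_{\Gamma}\frac{\mathrm{opt}(\mathrm{pr}_\tau(\Gamma))}{\mathrm{opt}(\Gamma)},$$
where $\Gamma$ ranges over games on $G$ with $\mathrm{opt}(\Gamma)>0$.

Only the numerator depends on the timing.

## 3 When Is Recall Worthless?

### 3.1 What a decision needs to know

Fix a timing. We work backward, maintaining a set $R_t$ of nodes that determine the continuation value after time $t$. Start with $R_m=\mathrm{Pa}(Y)$. Given $R_t$, make the following definitions, all relative to time $t$.

- $A_t$ is the set of ancestors of $O_t\cup R_t$. The nodes of $A_t\setminus O_t$ are *hidden*.
- $Y_t$ is an auxiliary node with parents $R_t$.
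- $w\rightsquigarrow v$ means that there is a directed path from $w$ to $v$, with at least one edge, whose interior nodes are all hidden.
- Two nodes $v,v'\in O_t\cup\{Y_t\}$ are *linked* if $h\rightsquigarrow v$ and $h\rightsquigarrow v'$ for some hidden $h$.
- $\Delta_t$ is the connected component of $Y_t$ in the graph of links.

The *boundary* at time $t$ is
$$B_t=\{w\in O_t:\ w\in\Delta_t\text{, or }w\rightsquigarrow v\text{ for some }v\in\Delta_t\}.$$

Time $t$ is *active* if $X_t$ is an ancestor of $R_t$. In that case we set $K(X_t)=R_{t-1}=B_t\setminus\{X_t\}$. Otherwise we set $K(X_t)=\emptyset$ and $R_{t-1}=R_t$. We call $K(X_t)$ the *context* of $X_t$.

The next statement is the classical analysis of requisite information (Shachter, 1998; Nilsson and Lauritzen, 2000) in our notation. It is proved in the appendix, as are all results not proved in the text.

**Proposition 1.** *The game $\mathrm{pr}_\tau(\Gamma)$ has an optimal strategy in which each decision depends only on its context. Such a strategy can be computed in time polynomial in the size of the game tree.*

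### 3.2 Forgotten chains

A decision need not observe its whole context, because it can recompute an earlier action from that action's context. This fails precisely in the following situation.

**Definition 3.** A *forgotten chain* of length $\ell\ge0$ is a sequence $(N_0,\dots,N_{\ell+1})$ such that:

1. $N_0,\dots,N_\ell$ are decisions and $N_{\ell+1}$ is a chance node;
2. $N_{p+1}\in K(N_p)$ for $0\le p\le\ell$;
3. $N_0$ observes none of $N_1,\dots,N_{\ell+1}$ in $G$.

Whether a forgotten chain exists can be decided with one reachability computation per decision.

**Example 1.** In Section 1.1, $K(X_2)=\{W,X_1\}$. Without the edge $Z\to W$, we have $K(X_1)=\emptyset$, and there is no forgotten chain. With the edge, $K(X_1)=\{Z\}$, and $(X_2,X_1,Z)$ is a forgotten chain of length 1.

**Theorem 1.** *Let $G$ be a diagram and $\tau$ a timing.*

1. *If there is no forgotten chain, then $\mathrm{VoR}(G,\tau)=1$.*
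2. *Otherwise $\mathrm{VoR}(G,\tau)=\infty$. In fact, for every $\varepsilon>0$ there is a game on $G$ with utilities in $[0,1]$ such that $0<\mathrm{opt}(\Gamma)\le\varepsilon$ and $\mathrm{opt}(\mathrm{pr}_\tau(\Gamma))=1$.*

## 4 The Dichotomy

A diagram may have exponentially many timings. The following greedy procedure finds one without forgotten chains whenever there is one.

**Algorithm 1.** For $t=m,\dots,1$:

1. Compute $O_t$, $R_t$ and $B_t$. They do not depend on the order of the $t$ decisions not yet placed.
2. Call an unplaced decision *final* if it is not an ancestor of another unplaced decision.
3. Let $X_t$ be any final decision that is not an ancestor of $R_t$, or that observes every chance node of $B_t$. If there is none, the algorithm is *stuck* and rejects.

If all decisions are placed, accept exactly when the resulting timing has no forgotten chain.

**Theorem 2.** *For every diagram $G$, exactly one of the following holds.*

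1. *Algorithm 1 accepts. Then $\mathrm{VoR}(G,\tau)=1$ for some timing $\tau$. An optimal strategy for any game on $G$ can be computed in time polynomial in the size of the game tree, with a degree independent of $G$.*
2. *Algorithm 1 rejects. Then $\mathrm{VoR}(G,\tau)=\infty$ for every timing $\tau$. For every constant $\eta>0$, it is NP-hard to approximate $\mathrm{opt}(\Gamma)$ within a factor of $1-1/e+\eta$ for games $\Gamma$ on $G$.*

In particular, the verdict does not depend on the choices made in step 3.

**Corollary 1.** *Assume P ≠ NP, and let $\mathscr G$ be any class of diagrams. The following are equivalent, where running times are measured in the size of the game tree.*

1. *Optimal strategies for games on $\mathscr G$ can be computed in polynomial time.*
2. *The ratio $\mathrm{opt}(\mathrm{pr}_\tau(\Gamma))/\mathrm{opt}(\Gamma)$ can be computed in polynomial time for games on $\mathscr G$ and all timings.*
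3. *Every diagram in $\mathscr G$ has a timing under which its value of recall is 1.*

This follows from Theorem 2, because the numerator in item 2 is always computable by Proposition 1.

**Proposition 2.** *Some rejected diagram admits a polynomial-time $(1-1/e)$-approximation.*

*Proof.* Take the edges $Z\to X_1\to X_2\to Y$ and $Z\to Y$. Algorithm 1 is stuck at $t=2$. Solving a game amounts to choosing a set $S$ of at most $|\mathrm{dom}(X_1)|$ actions of $X_2$ so as to maximize $\mathbb E[\max_{b\in S}u(Z,b)]$. This function is monotone and submodular, so the greedy algorithm achieves a factor of $1-1/e$ (Nemhauser et al., 1978). ∎

The rest of this section presents the two steps behind the negative parts of Theorems 1 and 2.

### 4.1 Auditing through relays

The payoff node reads only its parents. We show that it can nevertheless audit variables deep inside the diagram.

Fix a timing and a time $t$. For $X\in\{X_1,\dots,X_t\}$, let $\Delta_t(X)$ be the component of $Y_t$ in the graph of links restricted to $\mathrm{Pa}(X)\cup\{Y_t\}$. Let
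$$Q_t(X)=\{w\in A_t:\ w\in\Delta_t(X)\text{, or }w\rightsquigarrow v\text{ for some }v\in\Delta_t(X)\}.$$
These are the nodes that $X$ can help to audit.

An active time $t$ is a *level* if, at every later active time $s$, the decision $X_s$ observes all chance nodes of $B_s$. For a level $t$, put $Q_t=Q_t(X_t)$. We also count $m+1$ as a level, with $Q_{m+1}=\mathrm{Pa}(Y)$.

**Definition 4.** An *audited game* $\mathcal M$ consists of domains and chance tables on $G$, a list of *reports*, and a payoff $\Phi\in[0,1]$ that is a function of the reports. Each report has a level $t$ and a *source* in $Q_t$. Its value lies in a finite set and is drawn, with fresh randomness, from a distribution that depends on the value of the source.

We consider three optimal values of $\mathcal M$:

- $\mathrm{val}(\mathcal M)$ is taken over ordinary strategies.
- $\mathrm{val}^{\tau'}(\mathcal M)$ is taken over strategies with perfect recall under a timing $\tau'$.
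- $\mathrm{val}^+(\mathcal M)$ is taken over *informed* strategies, in which $X_s$ sees its parents, a shared random seed, and all reports of level less than $s$.

**Lemma 1 (Relay lemma).** *Fix $G$, a timing, and the number of reports. Given $\mathcal M$ and $\varepsilon>0$, one can construct, in time polynomial in the size of $\mathcal M$ and in $1/\varepsilon$, a game $\Gamma$ on $G$ with utilities in $[0,1]$ such that*
$$\mathrm{val}(\mathcal M)\le\mathrm{opt}(\Gamma)\le\mathrm{val}^+(\mathcal M)+\varepsilon .$$
*Moreover, $\mathrm{opt}(\mathrm{pr}_{\tau'}(\Gamma))\ge\mathrm{val}^{\tau'}(\mathcal M)$ for every timing $\tau'$.*

The idea is to encode each report of level $t$ and split it into random shares, using hidden nodes to distribute keys. The decision $X_t$ sees all shares but one and must forward their sum. It learns nothing, and tampering is almost always detected. Its message then becomes a report of the next level. Later decisions may see the keys, which is why informed strategies are given the earlier reports.

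### 4.2 Two obstructions

In both problems below, $g$ takes values in $\{0,1\}$, the sets $\Sigma,\Sigma'$ are finite, and $i\in[n]$ and $j\in[n']$ are uniform and independent.

- **Signaling.** The *value* is the maximum of $\mathbb E\,g(i,b(a(i)))$ over $a:[n]\to[k]$ and $b:[k]\to\Sigma$. The *recall value* is $\mathbb E\max_{b\in\Sigma} g(i,b)$.
- **Coordination.** The *value* is the maximum of $\mathbb E\,g(i,j,a(i),b(j))$ over $a:[n]\to\Sigma'$ and $b:[n']\to\Sigma$. The *recall value* is the smaller of the two optima obtained by letting either $a$ or $b$ depend on both $i$ and $j$.

**Definition 5.** A diagram $G$ *embeds* one of these problems if every instance and every $\varepsilon>0$ can be converted, in time polynomial in the instance size and $1/\varepsilon$, into a game $\Gamma$ on $G$ with utilities in $[0,1]$ such that:

1. $\text{value}\le\mathrm{opt}(\Gamma)\le\text{value}+\varepsilon$;
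2. $\mathrm{opt}(\mathrm{pr}_{\tau'}(\Gamma))$ is at least the recall value, for every timing $\tau'$.

**Proposition 3.** *If Algorithm 1 gets stuck on $G$, then $G$ embeds signaling or coordination.*

**Proposition 4.** *If some timing of $G$ has a forgotten chain but none of length 0, then $G$ embeds coordination.*

Proposition 4 is the more delicate one. We must force a secret to travel along the chain, although the forgetful decision may see every report used to enforce this. We therefore report only random hashes of the secret. They suffice to catch a false copy, and with high probability they reveal nothing about the part of the secret that matters.

## 5 When Recall Hurts

Berker et al. (2025) exhibit a game in which giving one player recall harms everyone, and they ask for a broader characterization of this phenomenon. Theorem 1 gives one at the level of information structures.

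In a *multi-player extension* of $G$, Player 1 controls the decisions of $G$. Other players may take over any chance nodes. They may also have additional parentless decisions that affect only payoffs. Player 1's utility depends on $\mathrm{Pa}(Y)$ and these additional decisions, and the other utilities are arbitrary. We consider Nash equilibria in behavioral strategies.

**Corollary 2.** *Let $G$ be a diagram and $\tau$ a timing.*

1. *If there is no forgotten chain, then in every multi-player extension, every equilibrium remains an equilibrium when Player 1 is given perfect recall.*
2. *Otherwise, for every $\varepsilon\in(0,1/2)$, there is a two-player extension with the following property. Without recall, every equilibrium pays the players at least $1$ and $1-\varepsilon$. With recall, every equilibrium pays them $0$ and $\varepsilon$. Equilibria exist in both games.*

*Proof.* For item 1, fix the other players' strategies. Player 1 then faces a game on $G$, so by Theorem 1 recall offers no better response. The other players' deviations are unchanged.

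For item 2, take the game from Theorem 1(2), with utility $u$. Add a second player who chooses whether to participate. The payoffs are $(1+u,1-u)$ if she does and $(0,\varepsilon)$ if she does not.

Without recall, participating earns her at least $1-\varepsilon>\varepsilon$, so she participates. With recall, if she participates with positive probability, then Player 1's best response has $\mathbb E u=1$, and participating earns her 0. Hence she stays out. In either game, a strategy maximizing $\mathbb E u$ together with her best response is an equilibrium. ∎

## 6 Further Related Work

**Value of recall.** Berker et al. (2025) bound VoR in terms of the game tree and show that computing it is NP-hard. For a fixed tree without absentmindedness, Berker et al. (2026) express the worst case over payoffs through fractional chromatic numbers, and prove that the associated threshold problem is $\Sigma_2^p$-complete. We fix only the dependence structure and let the domains grow. The worst case then becomes easy to compute, and it governs the complexity of optimal play.

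**Complexity of forgetting.** Hardness is known for imperfect-recall games in general (Koller and Megiddo, 1992; Tewolde et al., 2023) and for particular team structures (Papadimitriou and Tsitsiklis, 1986). Mauá et al. (2012) prove hardness for growing influence diagrams of small treewidth. Theorem 2 classifies each individual diagram.

**Graphical criteria.** The positive half of Theorem 1 combines two known ideas: requisite information, and the recomputation of deterministic decisions (Ho and Chu, 1972; Lee and Bareinboim, 2020). The set $\Delta_t$ is a confounded component in the sense of Tian and Pearl (2002). Milch and Koller (2008) study ignorable information with several players, in the spirit of Corollary 2(1). Our contribution lies in the converses.

The closest converse is due to van Merwijk et al. (2022). They give a complete criterion for whether one chance observation can have value in a soluble diagram, and they explicitly exclude the recall of decisions. Carey et al. (2024) obtain partial results beyond solubility. Theorem 1 treats all diagrams and includes forgotten decisions. It concerns the full perfect recall refinement and does not settle the question for a single edge.

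Our construction builds on two ideas from this literature. One is masking by sums along paths (Lee and Bareinboim, 2020; Everitt et al., 2021). The other is recursively rewarding later decisions for passing on information (van Merwijk et al., 2022). The latter work authenticates a value using a random lookup table, whose domain is exponential in the number of values. A hardness reduction needs polynomial size and control over what leaks. We obtain these from the shared keys of Chaum (1988) and the manipulation detection codes of Cramer et al. (2008).

## 7 Conclusions and Future Research

For influence diagrams with one payoff node, the utility cost and the computational cost of forgetting have the same source. Either some timing has no forgotten chain, or the diagram embeds signaling or coordination and suffers both costs.

Our classification does not cover absentmindedness, or structures in which what is observed depends on the values of other variables. It also treats the utility as an arbitrary function of its arguments. Utilities that are promised to be sums of local terms give further tractable cases, and classifying them is a natural next step. Other open directions are a dichotomy for two-player zero-sum games, and a description of the hard diagrams that admit a constant-factor approximation.

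## A Omitted Proofs

### A.1 Basic facts

We use four facts about the sets defined at time $t$.

**(F1)** *The only decisions in $A_t$ are $X_1,\dots,X_t$.* For ancestors of $O_t$, this follows from the definition of a timing. For ancestors of $R_t$, use downward induction on $t$. If time $t+1$ is inactive, then $R_t=R_{t+1}$ does not have $X_{t+1}$ as an ancestor. If it is active, then $R_t\subseteq O_{t+1}\setminus\{X_{t+1}\}$, and no node of this set descends from $X_{t+1}$ or from a later decision.

**(F2)** *Hidden nodes are chance nodes, and none is observed by $X_1,\dots,X_t$. The nodes of $\Delta_t\setminus\{Y_t\}$ are chance nodes.* The first sentence follows from (F1). The second holds because each such node has a hidden parent.

**(F3)** *If $X\in\{X_1,\dots,X_t\}$ is an ancestor of $R_t$ but of no other decision among $X_1,\dots,X_t$, then $X\rightsquigarrow Y_t$.* Indeed, no proper descendant of $X$ lies in $O_t$. In particular, $X_t\rightsquigarrow Y_t$ at every active time.

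**(F4)** *If $X$ observes all chance nodes of $B_t$, then $\Delta_t(X)=\Delta_t$ and $B_t\subseteq Q_t(X)$.* This follows from (F2).

### A.2 Proof of Proposition 1

Fix $t$. Let $H$ be the set of hidden nodes $h$ with $h\rightsquigarrow v$ for some $v\in\Delta_t$. Under any behavioral strategy of $\mathrm{pr}_\tau(\Gamma)$, the law of $A_t$ is a product with one factor per node.

All parents of nodes in $H\cup\Delta_t$ lie in $H\cup B_t$. In particular, $R_t\subseteq H\cup B_t$.

Conversely, suppose that $w\in A_t$ has a parent $h\in H$. If $w\in O_t$, then $h\rightsquigarrow w$, so $w\in\Delta_t$. If $w$ is hidden, then $w\rightsquigarrow v$ for some $v\in O_t\cup\{Y_t\}$. Then $h\rightsquigarrow v$, so $v\in\Delta_t$ and $w\in H$.

Thus the only factors involving $H$ are the chance tables of $H\cup(\Delta_t\setminus\{Y_t\})$, and these involve only $H\cup B_t$. The conditional law of $R_t$ given $O_t$ therefore depends only on the values of $B_t$, and not on the strategy.

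Now put $f_m=u$ and define functions $f_t$ of $R_t$ backward.

- If $t$ is inactive, let $f_{t-1}=f_t$, and let the rule $\pi_t$ be constant.
- If $t$ is active, write $\mathbb E[f_t(R_t)\mid O_t]=\bar f_t(B_t)$, with $\bar f_t=0$ on values that no strategy reaches. Let $f_{t-1}$ be the maximum of $\bar f_t$ over the value of $X_t$. Let $\pi_t$ select a maximizer as a function of $K(X_t)$.

Every strategy satisfies
$$\mathbb E u=\mathbb E f_m\le\mathbb E f_{m-1}\le\dots\le\mathbb E f_0,$$
and $\pi$ attains equality throughout. By (F1), $\mathbb E f_0$ does not depend on the strategy, so $\pi$ is optimal.

Finally, $\bar f_t$ equals $\mathbb E[u\mid B_t]$ when $X_1,\dots,X_t$ act uniformly at random and later decisions follow $\pi$. Each value is a ratio of two sums over leaves, so it is computable in polynomial time. ∎

### A.3 Proof of Lemma 1

Informed strategies induce well-defined plays: by (F1), the source of a report of level $t$ does not descend from any decision that sees the report.

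Let $t$ be the lowest level of any report. If $t=m+1$, all sources are parents of $Y$ and no decision sees a report. We then take $u=\mathbb E[\Phi\mid\mathrm{Pa}(Y)]$, and the lemma holds with no error.

Otherwise, let $t^+$ be the next active time, or $m+1$ if there is none. Then $t^+$ is a level. Also $R_t=R_{t^+-1}\subseteq Q_{t^+}$, by (F4) or by the definition of $Q_{m+1}$.

We construct an audited game $\mathcal M'$ whose reports all have level at least $t^+$. In passing to $\mathcal M'$, neither $\mathrm{val}$ nor any $\mathrm{val}^{\tau'}$ will decrease, and $\mathrm{val}^+$ will increase by at most $\varepsilon/m$. Repeating this at most $m$ times proves the lemma.

First move every report of level $t$ whose source lies in $R_t$ to level $t^+$. This preserves $\mathrm{val}$ and $\mathrm{val}^{\tau'}$, and cannot increase $\mathrm{val}^+$. Let $s=(s_1,\dots,s_L)$ be the remaining reports of level $t$, and write $\Delta=\Delta_t(X_t)$.

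**The code.** Let $q$ be the least prime that is at least $5$, at least $2m/\varepsilon$, and at least the size of the range of each $s_\alpha$. Identify these ranges with subsets of $\mathbb F=\mathbb F_q$. Following Cramer et al. (2008), the *codewords* are the triples
$$E(x,r)=(x,\ r,\ r^3+xr).$$

Fix $x$ and a nonzero $(\delta_1,\delta_2,\delta_3)\in\mathbb F^3$. The triple $E(x,r)+(\delta_1,\delta_2,\delta_3)$ is a codeword exactly when
$$3\delta_2r^2+(3\delta_2^2+\delta_1)r+\delta_2^3+(x+\delta_1)\delta_2-\delta_3=0 .$$
This polynomial in $r$ has degree 2 if $\delta_2\ne0$. It has degree 1 if $\delta_2=0\ne\delta_1$. Otherwise it is a nonzero constant. Hence, for uniform $r$,
$$\Pr\big[E(x,r)+(\delta_1,\delta_2,\delta_3)\text{ is a codeword}\big]\le 2/q.\tag{1}$$

**The construction.** Every node keeps its value in $\mathcal M$ as its *old component*. Old chance components and the retained reports are generated as before, from old components only. We add new components in four steps.

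1. *Codewords.* Let $w$ be the source of $s_\alpha$. If $w\in\Delta$, put $v_\alpha=w$ and call $w$ the sampler. Otherwise choose a path $w\rightsquigarrow v_\alpha$ with $v_\alpha\in\Delta$, and call its second node the sampler. Since $w\notin R_t$, the sampler is not $Y_t$, so it is a chance node by (F2).

   The sampler draws $s_\alpha$ and a uniform $r_\alpha\in\mathbb F$, and forms $e_\alpha=E(s_\alpha,r_\alpha)$. This codeword is stored at the interior nodes of the path, by successive copying, and nowhere else. Thus $v_\alpha$ has access to it.

2. *Keys.* Take a spanning tree of the links on $\Delta$, rooted at $Y_t$. For each $v\ne Y_t$, choose a hidden node $h$ that links $v$ to its parent in the tree. The node $h$ draws a uniform key $\kappa_v\in\mathbb F^{3L}$. The key is stored at $h$ and copied along the interior nodes of the two linking paths. Put $\kappa_{Y_t}=0$.

3. *Shares.* Let $\mu_v\in\mathbb F^{3L}$ have $e_\alpha$ in block $\alpha$ if $v_\alpha=v$, and zero there otherwise. Define
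$$\sigma_v=\mu_v+\kappa_v-\sum_{v'\text{ child of }v\text{ in the tree}}\kappa_{v'} .$$
Each $v\in\Delta\setminus\{Y_t\}$ stores $\sigma_v$. The remaining share $\sigma_{Y_t}$ is a function of the new components on $R_t$. The shares sum to $(e_1,\dots,e_L)$.

4. *Relay.* The decision $X_t$ additionally chooses $\psi\in\mathbb F^{3L}$, which is copied along a path $X_t\rightsquigarrow Y_t$. The *honest* choice is $\psi=\sum_{v\ne Y_t}\sigma_v$. It is available because $X_t$ observes $\Delta\setminus\{Y_t\}$.

Replace the reports $s_\alpha$ by reports of level $t^+$ that give the new components on $R_t$. The new payoff computes $\psi+\sigma_{Y_t}$. If every block is a codeword whose first coordinate is in the appropriate range, it applies $\Phi$ to these first coordinates and the retained reports. Otherwise it pays 0.

The numbers of new components and reports are bounded in terms of $G$ and $L$. So $\mathcal M'$ has polynomial size and can be computed in polynomial time.

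**Completeness.** Play any ordinary or perfect-recall strategy on the old components, and relay honestly. The decoded values are then exactly $s$, so the expected payoff is unchanged.

**Soundness.** Fix an informed strategy in $\mathcal M'$. Write $r=(r_\alpha)_\alpha$, $\kappa=(\kappa_v)_{v\ne Y_t}$ and $\sigma=(\sigma_v)_{v\ne Y_t}$.

For fixed $(s,r)$, the map $\kappa\mapsto\sigma$ is a bijection, as one sees by solving from the leaves of the tree. So every new component is a function of $(s,r,\sigma,\psi)$. The only new components on $O_t$ are $\sigma$ and $\psi$.

Given the seed, the probability of a complete outcome is the product of:

- the old chance tables and the distributions of the old reports, including $s$;
- the uniform probabilities of $r$ and $\kappa$;
- indicators that each decision follows its rule.

Changing variables from $\kappa$ to $\sigma$ preserves this product. Hence the play has the same law as the following process. The vectors $r$ and $\sigma$ are drawn uniformly at the outset. Old chance components and old reports are generated as in $\mathcal M$. The decisions $X_1,\dots,X_t$ use only the seed, $\sigma$, and the old components of their parents. Later decisions may also use $(s,r,\psi)$ and the retained reports available to them.

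In this process, (F1) shows that $s$ and $\psi$ are generated without reference to $r$. So $r$ is independent of the pair $(s,\delta)$, where
$$\delta=\psi-\sum_{v\ne Y_t}\sigma_v .$$
The payoff decodes $(e_1,\dots,e_L)+\delta$. By (1), the probability that $\delta\ne0$ and the payoff is positive is at most $2/q$.

Now modify the strategy so that $\psi$ is always honest, and use the same underlying randomness. The two plays coincide on the event $\delta=0$. Since payoffs lie in $[0,1]$, the modification loses at most $2/q$.

The modified strategy, viewed in the process above, is an informed strategy of $\mathcal M$. Indeed, $(r,\sigma)$ can be added to the seed, and the decisions after time $t$ are entitled to see $s$. Therefore
$$\mathrm{val}^+(\mathcal M')\le\mathrm{val}^+(\mathcal M)+2/q\le\mathrm{val}^+(\mathcal M)+\varepsilon/m. \qquad ∎$$

### A.4 Planting a secret

In all audited games below, nodes that are given no value have singleton domains.

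**Lemma 2.** *Suppose that $X\in\{X_1,\dots,X_t\}$ does not observe some chance node of $B_t$. Then there are a chance node $Z\in O_t\setminus\mathrm{Pa}(X)$ and a node $v\in\Delta_t(X)$ such that $Z\rightsquigarrow v$ or $Z$ is linked to $v$.*

*Proof.* If $\Delta_t(X)\ne\Delta_t$, some link joins a node $v\in\Delta_t(X)$ to a node $Z\in\Delta_t\setminus\Delta_t(X)$. Then $Z\notin\mathrm{Pa}(X)$, and $Z$ is a chance node by (F2).

If $\Delta_t(X)=\Delta_t$, let $Z$ be an unobserved chance node of $B_t$. It is not in $\Delta_t$, so $Z\rightsquigarrow v$ for some $v\in\Delta_t$. ∎

For such a node $Z$, we *plant* a uniform $i\in[n]$ as follows. If $Z\rightsquigarrow v$, then $Z$ draws $i$. Otherwise, a hidden node linking $Z$ to $v$ draws $i$, and $i$ is copied along its path to $Z$.

In both cases, some node of $Q_t(X)$ holds $i$, so $i$ can be reported. Also, $Z$ is the only node of $O_t$ that holds $i$.

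### A.5 Proof of Proposition 3

Suppose that the algorithm is stuck at time $t$. Then every final decision is an ancestor of $R_t$ and fails to observe some chance node of $B_t$.

For a final decision $X$, let $S(X)$ be the set of chance nodes in $\mathrm{Pa}(X)\cap Q_t(X)$. Choose $X$ to maximize $|S(X)|$. Complete the timing with $X_t=X$ and any admissible order of the other unplaced decisions.

By step 3 of the algorithm, $t$ is a level. By (F3), every final decision lies in $Q_t$. Take $Z$ and $v$ from Lemma 2, and plant $i$ at $Z$. All reports below have level $t$, so none is seen by $X_1,\dots,X_t$.

**Case 1: some final decision $X'$ observes $Z$.** We claim that $S(X)\not\subseteq\mathrm{Pa}(X')$. Suppose otherwise. Since $\Delta_t(X)\setminus\{Y_t\}\subseteq S(X)$, we get $\Delta_t(X)\subseteq\Delta_t(X')$, and hence $S(X)\subseteq S(X')$. Moreover, $Z\in S(X')$, because $X'$ observes $Z$, and $Z\rightsquigarrow v$ or $Z$ is linked to $v$. As $Z\notin S(X)$, this contradicts the choice of $X$.

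So there is a node $T\in S(X)\setminus\mathrm{Pa}(X')$. Given a coordination instance, let $T$ draw $j$, let $X'$ choose $a$, and let $X$ choose $b$. Report $i,j,a,b$ and pay $g(i,j,a,b)$.

Neither of the two final decisions observes the other. So $X'$ sees only $i$ and $X$ sees only $j$, and both $\mathrm{val}$ and $\mathrm{val}^+$ equal the value of the instance. Under perfect recall with any timing, the later of the two sees both $i$ and $j$. By Lemma 1, $G$ embeds coordination.

**Case 2: no final decision observes $Z$.** Since $Z\in O_t$, some unplaced decision observes it. Take a directed path from that decision to a final decision $X'$, and let $D$ be the last decision on the path that observes $Z$. Then $D\ne X'$, and all decisions on the path are unplaced.

Given a signaling instance, give domain $[k]$ to $D$ and to each node strictly between $D$ and $X'$ on the path. The chance nodes among them copy their predecessors. Let $X'$ choose $b$. Report $i$ and $b$, and pay $g(i,b)$.

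No decision after $D$ on the path observes a node holding $i$. For a fixed seed, $b$ is therefore a function of $D$'s action, so $\mathrm{val}^+$ is at most the value of the instance. Copying along the path attains that value with an ordinary strategy.

In every timing, $D$ precedes $X'$, so perfect recall reveals $i$ to $X'$. By Lemma 1, $G$ embeds signaling. ∎

### A.6 Proof of Proposition 4

Since there is no forgotten chain of length 0, at every active time $t$ the decision $X_t$ observes all chance nodes of $B_t$. So every active time is a level, and $B_t\subseteq Q_t$ by (F4).

Take a shortest forgotten chain $(N_0,\dots,N_{\ell+1})$, so that $\ell\ge1$. Write $X=N_0$, $D=N_1$ and $Z=N_{\ell+1}$. Let $t_0>t_1>\dots>t_\ell$ be the times of its decisions. They are all active, since their contexts are nonempty. Minimality has two consequences.

**(a)** *Each $N_p$ with $1\le p\le\ell$ observes one of $N_{p+1},\dots,N_{\ell+1}$.* Otherwise $(N_p,\dots,N_{\ell+1})$ would be a shorter forgotten chain.

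**(b)** *Some chance node $T\in K(X)$ is not observed by $D$.* Suppose not. We show by downward induction that $B_s=R_s\subseteq K(X)$ for $t_1\le s<t_0$.

Initially $R_{t_0-1}=K(X)$. If $R_s\subseteq K(X)$, then the chance nodes of $R_s$ are observed by $D$, and its decisions are among $X_1,\dots,X_s$ by (F1). Hence $R_s\subseteq O_s$. So $Y_s$ has no hidden parent, which gives $B_s=R_s$ and $R_{s-1}\subseteq R_s$.

It follows that $N_2\in K(D)\subseteq K(X)$. Deleting $D$ from the chain then gives a shorter one, a contradiction.

The decision $X$ observes $T$, because there is no forgotten chain of length 0. In particular, $T\ne Z$.

**The audited game.** Given a coordination instance and $\varepsilon$, let $q$ be the least prime that is at least $\max\{n,\,2(\ell+2)/\varepsilon\}$. Regard $\Omega=[n]\times\mathbb F_q^\ell$ as a subset of $\mathbb F_q^{\ell+1}$. The values are as follows.

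- $Z$ draws $w_{\ell+1}=(i,\rho)$ uniformly from $\Omega$, and $T$ draws $j$.
- Each $N_p$ with $1\le p\le\ell$ chooses a *copy* $w_p\in\Omega$.
- $D$ also chooses $a$, and $X$ chooses $b$.

For $1\le p\le\ell$, there is a report of level $t_p$ with source $N_{p+1}$. It consists of a uniform vector $\lambda_p\in\mathbb F_q^{\ell+1}$ and the hash $y_p=\langle\lambda_p,w_{p+1}\rangle$. At level $t_0$, we report the values of $D$, $T$ and $X$. Each source lies in the boundary at its level, as required.

If $\langle\lambda_p,w_1\rangle=y_p$ for all $p$, the payoff is $g(i',j,a,b)$, where $i'$ is the first coordinate of $w_1$. Otherwise the payoff is 0.

**Completeness.** By (a), an ordinary strategy can make every copy equal to $w_{\ell+1}$. We call this *honest copying*. Then $D$ knows $i$ and $X$ knows $j$, so $\mathrm{val}$ is at least the value of the instance.

Now consider perfect recall under any timing $\tau'$. If $D$ precedes $X$, then $X$ recalls $w_1$ and hence $i$. If $X$ precedes $D$, then $D$ recalls $j$. So $\mathrm{val}^{\tau'}$ is at least the recall value.

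**Soundness.** Fix an informed strategy. No decision up to time $t_p$ sees $\lambda_p$, so $\lambda_p$ is independent of $(w_p,w_{p+1})$. Thus
$$\Pr\big[w_p\ne w_{p+1}\text{ and }\langle\lambda_p,w_p\rangle=y_p\big]\le1/q .$$

Suppose that none of these $\ell$ events occurs and that all tests pass. The first test gives $w_1=w_2$. The second then gives $w_2=w_3$, and so on, up to $w_\ell=w_{\ell+1}$. On such plays, switching to honest copying changes nothing. So this switch loses at most $\ell/q$, and we assume honest copying from now on.

Write $\lambda=(\lambda_p)_p$ and $y=(y_p)_p$. The decision $D$ observes neither $T$ nor $X$, so $a$ is a function of the seed, $\lambda$ and $(i,\rho)$. The decision $X$ observes none of $N_1,\dots,N_{\ell+1}$, so $b$ is a function of the seed, $\lambda$, $y$ and $j$.

We have $y=i\,c+M\rho$, where $c$ collects the first coordinates of the vectors $\lambda_p$ and $M$ is the uniform $\ell\times\ell$ matrix of their remaining coordinates. The probability that $M$ is singular is at most $\sum_{d=1}^{\ell}q^{-d}\le2/q$.

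Condition on the seed and on a value of $\lambda$ for which $M$ is invertible. Then $y$ is uniform and independent of $(i,j)$, and $\rho$ is a function of $(i,y)$. Condition further on $y$. Now $a$ is a function of $i$ alone, $b$ is a function of $j$ alone, and $i,j$ are still uniform and independent. The conditional expected payoff is therefore at most the value of the instance.

Altogether,
$$\mathrm{val}^+\le\text{value}+\frac{\ell+2}{q}\le\text{value}+\frac\varepsilon2 .$$
Applying Lemma 1 with error $\varepsilon/2$ completes the proof. ∎

### A.7 Consequences of an embedding

**Lemma 3.** *Suppose that $G$ embeds signaling or coordination. Then the conclusion of Theorem 1(2) holds for every timing, and so does the hardness statement of Theorem 2(2).*

*Proof.* For signaling, take $k=1$, $\Sigma=[n]$ and $g=\mathbf 1[b=i]$. For coordination, take $n'=n$, $\Sigma=\Sigma'=[n]$ and $g=\mathbf 1[a=j\text{ or }b=i]$. In both cases the value lies in $[1/n,2/n]$ and the recall value is 1. Embedding with error $1/n$, for $n\ge3/\varepsilon$, gives the first claim.

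For hardness we use the following theorem of Feige (1998). Given a family $\Sigma$ of subsets of $[n]$ and an integer $k$, let $\gamma$ be the largest fraction of $[n]$ covered by $k$ of the sets. For every constant $\eta>0$, it is NP-hard to distinguish $\gamma=1$ from $\gamma\le1-1/e+\eta/3$.

The signaling instance with $g=\mathbf 1[i\in b]$ has value $\gamma$. The coordination instance with $n'=k$, $\Sigma'=[k]$ and $g=\mathbf 1[a=j\text{ and }i\in b]$ has value $\gamma/k$.

Write the value as $\theta\gamma$, with $\theta\in\{1,1/k\}$, and embed with error $\theta\eta/3$. In Feige's first case, $\mathrm{opt}(\Gamma)\ge\theta$. In the second, $\mathrm{opt}(\Gamma)\le\theta(1-1/e+2\eta/3)$. An approximation within a factor of $1-1/e+\eta$ distinguishes the two. ∎

### A.8 Proof of Theorem 1

**No forgotten chain.** Let $\pi$ be the optimal strategy from Proposition 1, and fix a decision $X$. Call a node *recoverable* if it is a parent of $X$, or if it is a decision whose context consists of recoverable nodes. This recursion is well founded, because contexts contain only chance nodes and earlier decisions.

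An unrecoverable node is not observed by $X$, and an unrecoverable decision has an unrecoverable node in its context. An unrecoverable node of $K(X)$ would therefore extend to a forgotten chain. So all of $K(X)$ is recoverable.

Let each decision recompute its context from its parents, using the rules of $\pi$, and then apply its own rule. By induction on time, this strategy of $\Gamma$ produces the same play as $\pi$. Hence $\mathrm{opt}(\Gamma)=\mathrm{opt}(\mathrm{pr}_\tau(\Gamma))$. The strategy is computable in time polynomial in the size of the game tree.

**A forgotten chain of length 0.** Let $t$ be the last active time at which $X_t$ fails to observe a chance node of $B_t$. Then $t$ is a level. Plant $i\in[n]$ at the node $Z$ given by Lemma 2 for $X_t$, and let $X_t$ choose $b\in[n]$. Report $i$ and $b$ at level $t$, and pay $\mathbf 1[b=i]$.

Then $\mathrm{val}=\mathrm{val}^+=1/n$. Since $Z\in O_t$, we also have $\mathrm{val}^\tau=1$. Lemma 1, with error $1/n$ and $n\ge2/\varepsilon$, gives the required game.

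**Only longer forgotten chains.** Apply Proposition 4 and Lemma 3. ∎

### A.9 Proof of Theorem 2

If Algorithm 1 accepts, it has found a timing with no forgotten chain. The first part of Appendix A.8 then gives item 1.

If it gets stuck, Proposition 3 applies. If it places all decisions and then rejects, its timing has a forgotten chain, and step 3 rules out chains of length 0, so Proposition 4 applies. In both cases $G$ embeds signaling or coordination, and Lemma 3 gives item 2. ∎
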